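\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Cohomology of $L_\infty$-algebras of bounded solvable length\\
and the Hilali conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an elliptic $L_\infty$-algebra of dimension $n$ and fixed
solvable length $k$ has cohomology of total dimension at least
$\exp(n^{1/(2^k-1)-o(1)})$. The brackets may have any arities, and no
auxiliary grading is assumed. It follows that, for every $k$, the Hilali
conjecture holds for all $k$-stage elliptic spaces of sufficiently large
homotopy rank. The proof rests on an inequality of Golod--Shafarevich type
for graded commutative algebras, which is sharp up to logarithmic factors
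in the exponent.
\end{abstract}

\section{Introduction}

This article gives lower bounds for the cohomology of an $L_\infty$-algebra
$L$ in terms of its dimension. Baranovsky \cite{B} constructed the universal
enveloping $A_\infty$-algebra $U(L)$ and showed that the twisted tensor
product $C(L)\otimes_\tau U(L)$ with the Chevalley--Eilenberg coalgebra
resolves the trivial module. This resolution is usually far from minimal.
The number of generators which cannot be cancelled is the total Betti number
$$
b(L)=\dim H_*(C(L)),
$$
and one would like to know how small it can be.

In topology this is an old problem. A simply connected space $X$ is
\textit{elliptic} if its rational homotopy and rational cohomology are both
finite dimensional. Its rational type is encoded by a minimal
$L_\infty$-algebra $L$ with $\dim L=\dim\pi_*(X)\otimes\mathbb Q$ and
$b(L)=\dim H^*(X;\mathbb Q)$. Hilali \cite{H} conjectured in 1990 that
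$$
\dim H^*(X;\mathbb Q)\ \geq\ \dim \pi_*(X)\otimes\mathbb Q .
$$
The known cases include pure spaces \cite{H}, hyperelliptic spaces
\cite{FFMM}, two-stage spaces and spaces with only odd homotopy groups
\cite{A1}, and spaces of formal dimension at most twenty \cite{CM}.
Amann \cite{A2} proposed to study the ratio $\dim L/b(L)$ as
$\dim L\to\infty$, and proved that it tends to zero for two-stage spaces.
Linear lower bounds are due to Dixmier \cite{D} for nilpotent Lie algebras,
and to Lupton \cite{L} for differentials of homogeneous length. For graded
Lie algebras one can also use a weighted Euler characteristic, as Deninger
and Singhof do in \cite{DS}. In general there is no second grading, and the
differential may cancel classes of different word lengths.

Our only structural assumption is on the derived series of $L$. In Section 2
we prove that if $L$ has dimension $n$ and solvable length at most $k$, then
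for $n$ large in terms of $k$
$$
\log_2 b(L)\ \geq\ \frac{n^{1/(2^k-1)}}{3500\,\lceil\log_2 2n\rceil^{6}},
$$
see Theorem 3. A $k$-stage space has solvable length at most $k$. So for any
fixed number of stages the Hilali conjecture holds in all but finitely many
homotopy ranks, and Amann's ratio tends to zero faster than any power of
$1/n$. The theorem also covers spaces with arbitrarily many stages, and
nilpotent Lie algebras of bounded derived length. We do not prove the full
Hilali conjecture. Our argument reaches solvable length about
$\log_2\log_2 n$, and the threshold for $n$, though explicit, is very large.

The bound comes from Theorem 2, which holds for every elliptic $L$: if $b(L)$
is small, then a subalgebra of small codimension has few generators.
This in turn uses a statement in commutative algebra, Theorem 1, proved in
Section 3: a local graded commutative algebra with $s$ generators and
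$\mu\geq s$ relations has dimension at least
$\frac12\exp(c\,s^2/(\mu\log^6\mu))$, for an absolute constant $c>0$.
Section 4 lists some open questions, and the appendix states the two
standard results that we use.

\section{Lower bounds for the cohomology}

\subsection{Conventions}

We work over $\mathbb Q$ with cohomological grading, and follow \cite{B} for
$L_\infty$-algebras. We write $\Lambda V$ for the free graded commutative
algebra on $V$, and $\Lambda^jV$ for the span of words of length $j$.
From now on all logarithms are to base $2$.

Let $(L,\{l_j\}_{j\geq2})$ be a minimal $L_\infty$-algebra of finite
dimension $n$, concentrated in degrees $\leq0$. The dual of $C(L)$ is a DG
algebra $A(L)=(\Lambda V,d)$, where $V$ is dual to the suspension of $L$ and
$dV\subset\Lambda^{\geq2}V$. Thus $b(L)=\dim H^*(A(L))$. We always assume that
$L$ is nilpotent, i.e.\ that $V$ has a homogeneous basis $v_1,\ldots,v_n$ with
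$dv_j\in\Lambda(v_1,\ldots,v_{j-1})$. Such a basis is called
\textit{triangular}. We say that $L$ is \textit{elliptic} in either of the
following cases:
\begin{itemize}
\item[(a)] $V^1=0$ and $b(L)<\infty$. Then $A(L)$ is the minimal Sullivan
model of an elliptic space, and all such models arise in this way.
\item[(b)] $V$ is concentrated in odd degrees. This includes ordinary
nilpotent Lie algebras. In this case all our proofs work over any field of
characteristic zero.
\end{itemize}

A \textit{subalgebra} is a graded subspace $I\subset L$ closed under all the
$l_j$. Equivalently, its annihilator $I^\perp\subset V$ generates a DG ideal,
and then $A(I)=A(L)/(I^\perp)$. Let $I'$ be the span of all
$l_j(I,\ldots,I)$, $j\geq2$. It is again a subalgebra, and $\dim I/I'$ is
the dimension of the kernel of $d$ on the space of generators of $A(I)$.
Set $I^{(0)}=I$ and $I^{(j+1)}=(I^{(j)})'$. We say that $I$ has
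\textit{solvable length at most $k$} if $I^{(k)}=0$.

\subsection{Closed generators and the general plan}

Products of closed generators of $A(L)$ are cocycles. As we shall see, they
span at least a quotient of a free graded commutative algebra by $n$
relations. Products of length at most two were already used for the Hilali
conjecture in \cite{H} and \cite{FFMM}. We need to count much longer products,
and this is done by the following result.

\begin{theorem}
Let $W$ be a graded vector space of dimension $s$ over a field of
characteristic zero. Let $f_1,\ldots,f_\mu\in\Lambda^{\geq2}W$, each of them
even or odd, where $\mu\geq\max(s,2)$. Set
$D=\dim\Lambda W/(f_1,\ldots,f_\mu)$ and $g=\lceil\log 2\mu\rceil$. Then
$$
s^2\ \leq\ 1100\,g^6\,\mu\,\log(2D).
$$
\end{theorem}
We postpone the proof to Section 3. The theorem gives large cohomology when
$\dim L/L'$ is well above $\sqrt n$, but an elliptic algebra may have only
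one or two closed generators. We therefore apply it to subalgebras, and have
to compare their cohomology with that of $L$.

The universal enveloping suggests what to expect. For an ideal $I$, the
homology of $I$ is computed by a twisted tensor product of $C(L)$ with
$U(L/I)$. If $I$ has codimension one, $U(L/I)$ is an exterior or a polynomial
algebra on one generator. In the first case $b(I)\leq2\,b(L)$. In the second
case we bound the order of nilpotence of the generator on the cohomology of
$I$ by a polynomial in $n$ and $b(L)$, independent of the degrees. We carry
this out on cochains, removing one generator at a time by the Wang and Gysin
sequences as in \cite{L}.

\subsection{Subalgebras of small codimension}

Let $L$ be elliptic of dimension $n\geq2$. In the rest of Section 2 we set
$$
M=\max(n,b(L)),\qquad g=\lceil\log 2n\rceil .
$$

\begin{theorem}
Let $I\subset L$ be a subalgebra of codimension $m$. Then
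\begin{enumerate}
\item $b(I)\leq M^{3m+1}$;
\item $(\dim I/I')^2\leq 3300\,g^6\,n\,(m+1)\log M$;
\item if $I$ has solvable length at most $k$, then
$$
\frac{n+1}{m+1}\ \leq\ \big(3500\,g^6\log M\big)^{2^k-1}.
$$
\end{enumerate}
\end{theorem}
\textit{Proof of (i).} First note that for every subalgebra $J\subset L$,
\begin{equation}\label{exact}
\textrm{every cocycle of $A(J)$ of word length $>M$ is a coboundary.}
\end{equation}
In case (a) this is Proposition 6 in the appendix. In case (b) there are no
nonzero words of length $>n$. In particular $b(J)$ is finite.

It is enough to show that for subalgebras $I\subsetneq J$ there is a
subalgebra $\bar J$ of codimension one in $J$, containing $I$, with
$b(\bar J)\leq M^3b(J)$. Write $A=A(J)=(\Lambda V_J,d)$. Let
$v_1,\ldots,v_r$ be a triangular basis of $V_J$ and let $P\subset V_J$ be the
annihilator of $I$. Take the least $j$ for which $P$ meets the span of
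$v_1,\ldots,v_j$ nontrivially. The intersection is spanned by a homogeneous
vector $w$. Now $dw$ lies in $\Lambda(v_1,\ldots,v_{j-1})$, which embeds into
$\Lambda(V_J/P)$, and $dw$ maps to zero there. Hence $dw=0$. Replacing $v_j$
by $w$ and moving it to the front, we may assume that $w=v_1$. Define $\bar J$
by
$$
A(\bar J)=\bar A=A/(w)=(\Lambda\bar V,\bar d),\qquad
\bar V=\langle v_2,\ldots,v_r\rangle .
$$

If $w$ is even, multiplication by $w$ gives an exact sequence of complexes
$0\to A\to A\to\bar A\to0$, so $b(\bar J)\leq2\,b(J)$.

If $w$ is odd, write $da=\bar da+w\,\theta(a)$ for $a\in\Lambda\bar V$. Then
$\theta$ is an even derivation commuting with $\bar d$. Up to sign, the
induced map $\theta^*$ on $H^*(\bar A)$ is the connecting map of
$0\to w\bar A\to A\to\bar A\to0$. Therefore
$$
\dim\ker\theta^*\leq b(J).
$$
By minimality $\theta(\bar V)\subset\Lambda^{\geq1}\bar V$, so $\theta$
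preserves the filtration by word length. On the associated graded it acts by
the derivation extending its linear part $\bar V\to\bar V$. This linear part
is strictly triangular, so its $n$-th power vanishes. By the Leibniz rule
$$
\theta^{\,jn}(\Lambda^{\geq j}\bar V)\subset\Lambda^{\geq j+1}\bar V,
\qquad j\geq1 .
$$
Apply this for $j=1,\ldots,M$ and use (\ref{exact}). Since $\theta(1)=0$ and
$nM(M+1)/2\leq M^3$, we get $(\theta^*)^{M^3}=0$. Thus $\theta^*$ has at most
$b(J)$ Jordan blocks, each of size at most $M^3$, as required.

\bigskip\noindent
\textit{Proof of (ii).} Write $A(I)=(\Lambda V_I,d)$. Let $W\subset V_I$ be
the space of closed generators, of dimension $s=\dim I/I'$. Choose a graded
complement to $W$, and let $p:\Lambda V_I\to\Lambda W$ be the algebra map
which kills the complement and is the identity on $W$. Let
$\mathfrak a\subset\Lambda W$ be the ideal generated by the elements $p(dv)$,
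where $v$ runs through a homogeneous basis of $V_I$. These are at most $n$
homogeneous elements of $\Lambda^{\geq2}W$. The map
$$
A(I)\longrightarrow(\Lambda W/\mathfrak a,\,0)
$$
commutes with the differentials. It is surjective on cohomology, because
$\Lambda W$ consists of cocycles. So part (i) gives
$D=\dim\Lambda W/\mathfrak a\leq M^{3m+1}$, and
$\log(2D)\leq3(m+1)\log M$. Now apply Theorem 1 with $\mu=n$, adding zero
relations if necessary.

\bigskip\noindent
\textit{Proof of (iii).} Let $m_j$ be the codimension of $I^{(j)}$ in $L$,
and set
$$
a_j=\frac{m_j+1}{n+1}\leq1,\qquad T=3500\,g^6\log M.
$$
Part (ii), applied to $I^{(j)}$, gives
$$
a_{j+1}\ \leq\ a_j+\sqrt{3300\,g^6\log M\cdot a_j}\ \leq\ \sqrt{T a_j},
$$
where we used $a_j\leq\sqrt{a_j}$ and $(1+\sqrt{3300})^2<3500$. In other
words $(a_{j+1}/T)^2\leq a_j/T$. Since $a_k=1$, iteration gives
$T^{-2^k}\leq a_0/T$, which is the assertion. $\square$

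\subsection{The Hilali conjecture in large rank}

An elliptic space is \textit{$k$-stage} if the generators of its minimal model
can be chosen so that $V=V_1\oplus\ldots\oplus V_k$ with
$dV_j\subset\Lambda(V_1\oplus\ldots\oplus V_{j-1})$. For a space $X$ we write
$n=\dim\pi_*(X)\otimes\mathbb Q$ and $b(X)=\dim H^*(X;\mathbb Q)$.

\begin{theorem}
Let $k\geq1$.
\begin{enumerate}
\item Suppose that an elliptic $L_\infty$-algebra $L$ of dimension $n\geq2$
has a subalgebra of codimension $m$ and solvable length at most $k$. Set
$\nu=\big(\frac{n+1}{m+1}\big)^{1/(2^k-1)}$. If $\nu>3500\,g^7$, then
$$
b(L)\ \geq\ 2^{\,\nu/(3500\,g^6)}\ >\ n .
$$

\item There is an $n_0(k)$ such that every elliptic $L$ of solvable length at
most $k$ and dimension $n\geq n_0(k)$ satisfies
$$
\log b(L)\ \geq\ \frac{n^{1/(2^k-1)}}{3500\,g^6}\ >\ \log n .
$$
This applies in particular to nilpotent Lie algebras of derived length at most
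$k$ over any field of characteristic zero.

\item Every $k$-stage elliptic space with $n\geq n_0(k)$ satisfies the bound
of (ii), and hence the Hilali conjecture. The same is true for every elliptic
space with $n\geq n_0(k)$ whose rational homotopy is concentrated in degrees
$i$ with $e<i\leq2^ke$, for some $e\geq1$.

\item If $L$ is elliptic of solvable length at most $k$ and $b(L)\leq n$, then
$$
2^k\ >\ \frac{\log n}{12+7\log g}.
$$
\end{enumerate}
\end{theorem}
\textit{Proof.} By Theorem 2 (iii) we have $\log M\geq\nu/(3500\,g^6)$. Under
the hypothesis of (i) this exceeds $g$, and $g>\log n$. So $M>n$, that is,
$M=b(L)$. This proves (i).

For (ii) take $m=0$, and choose $n_0(k)$ so that
$n^{1/(2^k-1)}>3500\,g^7$ for all $n\geq n_0(k)$.

To prove (iii), suppose that $V=V_1\oplus\ldots\oplus V_k$, with $dV_j$
contained in the ideal generated by $V_1,\ldots,V_{j-1}$. The annihilators
$I_j\subset L$ of $V_1\oplus\ldots\oplus V_j$ are then subalgebras with
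$I_j'\subset I_{j+1}$, so $L^{(k)}=0$. A $k$-stage model has such a
decomposition by definition. In the second case let $V_j$ be spanned by the
generators $v$ with $2^{j-1}e\leq\deg v-1<2^je$. If a monomial
$w_1\cdots w_r$ occurs in $dv$ with $v\in V_j$, then $r\geq2$, and so
$$
\sum_i(\deg w_i-1)\leq\deg v-1<2^je .
$$
Hence some factor lies in $V_1\oplus\ldots\oplus V_{j-1}$, as required.

Finally, if the inequality in (iv) fails, then
$n^{1/2^k}\geq2^{12}g^7>3500\,g^7$, and (i) with $m=0$ gives $b(L)>n$.
$\square$

\subsection{Two examples}

Bounded solvable length is a much weaker condition than a bounded number of
stages. Take generators $v$, $x_0,\ldots,x_r$, $y_0,\ldots,y_{2r}$ with
$\deg v=3$, $\deg x_i=2+2(r-i)$ and $\deg y_j=3+2(2r-j)$. Put
$x(z)=\sum x_iz^i$ and $y(z)=\sum y_jz^j$, and define
$$
dv=0,\qquad dx(z)=v\,\partial_zx(z),\qquad dy(z)=x(z)^2+v\,\partial_zy(z).
$$
This model is elliptic, since the coefficients of $x(z)^2$ have only the
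trivial common zero. It has solvable length at most three, while the
nilpotency class of its homotopy Lie algebra tends to infinity with $r$.

On the other hand, the Lie algebra of strictly upper triangular $r\times r$
matrices has dimension $n=r(r-1)/2$ and solvable length $\lceil\log r\rceil$.
By Kostant's theorem \cite{K} its total Betti number is
$r!=2^{O(\sqrt n\log n)}$. So no bound exponential in $n$ holds for all
elliptic algebras.

\section{Generators and relations in a graded commutative algebra}

As in the inequalities of Golod--Shafarevich \cite{GS} and Fr\"oberg \cite{F},
we count generators, relations and obvious syzygies. By semicontinuity it
suffices to find one system of relations whose first Koszul homology is small
compared with its zeroth. We build it as a disjoint union of many small
blocks, each having only the obvious syzygies in low weights.

\subsection{Koszul complexes}

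In this section only parities of elements matter. Let $f=(f_1,\ldots,f_r)$ be
a sequence of even or odd elements of $\Lambda W$. Fix integers $\nu_i\geq2$
such that $f_i\in\Lambda^{\geq\nu_i}W$. The Koszul complex is the DG algebra
$$
K(f)=\Lambda W\otimes\Lambda(e_1,\ldots,e_r),\qquad\partial e_i=f_i,
$$
where $e_i$ has parity opposite to that of $f_i$. Let $K_a$ be the part of
degree $a$ in the $e_i$, and let $H_a(f)$ be the homology there. Thus
$H_0(f)=\Lambda W/(f)$.

Give $W$ \textit{weight} $1$ and $e_i$ weight $\nu_i$. Then $\partial$ does
not decrease the weight. Call $f$ \textit{homogeneous} if
$f_i\in\Lambda^{\nu_i}W$ for all $i$. In that case $\partial$ preserves the
weight. We then write $h_{a,w}$ for the dimension of the weight $w$ part of
$H_a(f)$, and set $P_a(f;t)=\sum_wh_{a,w}t^w$. These series converge for
$0<t<1$.

\begin{lemma}
Let $f$ and $f^\circ$ be two sequences with the same parities and the same
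$\nu_i$, and suppose that $f^\circ$ is homogeneous. Then for $0<t<1$
$$
\dim\Lambda W/(f)\ \geq\ P_0(f^\circ;t)-P_1(f^\circ;t).
$$
\end{lemma}
\textit{Proof.} Fix $j$ and divide the Koszul complexes by all elements of
weight $>j$. We obtain complexes of finite dimensional spaces
$$
\bar K_2\stackrel{\partial_2}\longrightarrow\bar K_1
\stackrel{\partial_1}\longrightarrow\bar K_0,
$$
in which only the maps depend on the sequence. Put
$\tilde f=f^\circ+\lambda(f-f^\circ)$. For all but finitely many scalars
$\lambda$, both maps attain at $\tilde f$ their maximal rank along this line.
Hence
$$
\operatorname{rk}\partial_1(f)\leq\operatorname{rk}\partial_1(\tilde f)
\leq\dim\bar K_1-\operatorname{rk}\partial_2(\tilde f)
\leq\dim\bar K_1-\operatorname{rk}\partial_2(f^\circ).
$$
It follows that
$$
\dim\Lambda W/(f)\ \geq\ \dim\bar K_0-\dim\bar K_1
+\operatorname{rk}\partial_2(f^\circ)
=\sum_{w\leq j}(h_{0,w}-h_{1,w}),
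$$
where the $h_{a,w}$ are those of $f^\circ$. Multiply by $(1-t)t^j$ and sum
over $j\geq0$. $\square$

\subsection{Blocks}

Fix integers $g\geq2$ and $\kappa\geq1$, and put $\rho=g^3$. Consider
variables $x_{ic}$, $y_{jc}$, $z_c$, where $1\leq i,j\leq\kappa$ and
$1\leq c\leq\rho$. A \textit{quadratic block} consists of the $2\kappa\rho$
variables $x_{ic},y_{jc}$, either all even or all odd, and the $\kappa^2$ even
relations
$$
f_{ij}=\sum_cx_{ic}\,y_{jc}.
$$
A \textit{cubic block} consists of the $(2\kappa+1)\rho$ variables
$x_{ic},y_{jc},z_c$, all odd, and the $\kappa^2$ odd relations
$$
f_{ij}=\sum_cx_{ic}\,y_{jc}\,z_c .
$$
The quadratic $f_{ij}$ are the basic invariants of vectors and covectors. For
them the next lemma is a weak form of the stable range phenomenon of classical
invariant theory, cf.\ \cite{Ho}. Note that $\kappa$ is arbitrary, so there may
be many more relations than variables.

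\begin{lemma}
For a block of either type, $H_1(f)$ vanishes in weights $\leq g$.
\end{lemma}
\textit{Proof.} We first treat a single relation
$\omega=\sum_{c=1}^gx_cy_c$ or $\varphi=\sum_{c=1}^gx_cy_cz_c$ in distinct
variables. If the variables are even, $\omega$ is not a zero divisor and
$H_1(\omega)=0$. If they are odd, multiplication by $\omega$ is injective on
words of length $<g$ by Proposition 7, so $H_1(\omega)$ lies in weights
$\geq g+2$. For $\varphi$, the space $H_1(\varphi)$ is the homology of
multiplication by $\varphi$, with weights raised by three. This complex is the
tensor product of the $g$ complexes
$(\Lambda(x_c,y_c,z_c),\ x_cy_cz_c\cdot)$. Each of them has homology only in
word lengths one and two. So $H_1(\varphi)$ lies in weights $\geq g+3$.

Now consider a block. Give $x_{ic}$ multidegree $\alpha_i$ and $y_{jc}$
multidegree $\beta_j$, where the $\alpha_i,\beta_j$ form a basis of
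$\mathbb Z^{2\kappa}$. Give $z_c$ multidegree $0$ and $e_{ij}$ multidegree
$\alpha_i+\beta_j$. The differential preserves multidegree and weight. Fix a
nonzero component of weight $\leq g$. Its multidegree involves only the
$\alpha_i$ with $i\in S$ and the $\beta_j$ with $j\in S'$, for some sets with
$|S|+|S'|\leq g$. This component is therefore a direct summand of the Koszul
complex $K'$ of the relations $f_{ij}$, $(i,j)\in S\times S'$, taken over all
the variables of the block.

There are at most $g^2$ such pairs, so we can choose pairwise disjoint sets
$C_{ij}\subset\{1,\ldots,\rho\}$ of size $g$, one for each pair. Keep the
variables $x_{ic}$ and $y_{jc}$ for $c\in C_{ij}$, and multiply every other
$x$- and $y$-variable by a scalar $\lambda$. This gives a family of complexes,
isomorphic to $K'$ for $\lambda\neq0$. At $\lambda=0$ the relation $f_{ij}$
becomes the sum of its terms with $c\in C_{ij}$. These relations have disjoint
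sets of variables, and each has the form $\omega$ or $\varphi$. By the
K\"unneth formula, the complex at $\lambda=0$ has no $H_1$ in weights
$\leq g$. Each weight component is finite dimensional, so by semicontinuity
the same is true of $K'$. $\square$

\subsection{Proof of Theorem 1}

We may assume $s\geq1$. With $g=\lceil\log2\mu\rceil$ and $\rho=g^3$, set
$$
\kappa=\Big\lceil\frac{20\rho\mu}{s}\Big\rceil\leq\frac{21\rho\mu}{s}.
$$
We will show that
\begin{equation}\label{goal}
2D\ \geq\ (4/3)^{\mu/\kappa^2}.
\end{equation}
This implies the theorem, since $\mu/\kappa^2\geq s^2/(441\,g^6\mu)$ and
$441/\log(4/3)<1100$.

If $\mu<\kappa^2$, then (\ref{goal}) follows from $D\geq1$. Otherwise put
$u=\lceil\mu/\kappa^2\rceil\leq2\mu/\kappa^2$. The number of variables in $u$
quadratic and $u$ cubic blocks is at most
$$
5u\kappa\rho\leq10\rho\mu/\kappa\leq s/2 .
$$
Setting variables equal to zero does not increase $D$, and one of the two
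parity components of $W$ has dimension $\geq s/2$. So we may assume that we
are in one of two situations.
\begin{itemize}
\item $W$ is even and is spanned by the variables of $u$ disjoint quadratic
blocks. Then all odd relations are zero, and we discard them.
\item $W$ is odd and is spanned by the variables of $u$ quadratic and $u$
cubic blocks, all disjoint. Then all odd relations lie in $\Lambda^{\geq3}W$.
\end{itemize}
Since $u\kappa^2\geq\mu$, we can add zero relations so that $f$ has exactly
$u\kappa^2$ even terms and, in the second case, exactly $u\kappa^2$ odd terms.
Take $\nu_i=2$ for the even terms and $\nu_i=3$ for the odd ones. Lemma 4 then
applies, with $f^\circ$ the sequence of all relations of all the blocks.

Put $t=1/(6\kappa\rho)$. For a block $B$ write $P_a^B$ for the value at $t$ of
its series $P_a$. A block has at least $2\kappa\rho$ variables and no
relations of weight one, so
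$$
P_0^B\geq1+2\kappa\rho t=4/3 .
$$
It has at most $3\kappa\rho$ variables, hence at most $(3\kappa\rho)^l$
monomials of length $l$. Its $\kappa^2$ Koszul generators have weight two or
three. Thus by Lemma 5 only monomials of length $l\geq g-2$ contribute to
$H_1$, and
$$
P_1^B\leq\kappa^2t^2\sum_{l\geq g-2}(3\kappa\rho t)^l
=\frac{2^{3-g}}{36\rho^2}\leq2^{-g}\leq\frac1{2\mu}.
$$
The number of blocks is at least $u$ and at most $s\leq\mu$. The K\"unneth
formula now gives
$$
D\ \geq\ P_0(f^\circ;t)-P_1(f^\circ;t)
=\Big(\prod_BP_0^B\Big)\Big(1-\sum_B\frac{P_1^B}{P_0^B}\Big)
\ \geq\ \frac12\,(4/3)^u ,
$$
which proves (\ref{goal}). $\square$

\subsection{Relation with Fr\"oberg's conjecture}

The remarks in this subsection are not used elsewhere. The exponent $s^2/\mu$
in Theorem 1 is correct up to logarithmic factors. Indeed, the $u$-th tensor
power of $\mathbb Q[x_1,\ldots,x_r]/(x_1,\ldots,x_r)^2$ has $s=ur$ generators
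and $\mu=ur(r+1)/2$ relations. For it $s^2/\mu\geq u$, while
$\log D=u\log(r+1)$.

For $\mu$ generic quadrics in $s$ even variables, Fr\"oberg \cite{F}
conjectured that the Hilbert series is the initial positive part of
$(1-t^2)^\mu/(1-t)^s$. He proved a lower bound in the lexicographic order, but
such a bound does not control the total dimension. Theorem 1 does control it,
and applies to exterior algebras as well.

\section{Further questions}

\begin{itemize}
\item Does $b(L)/\dim L$ tend to infinity on the class of all elliptic
$L_\infty$-algebras? Theorem 2 (ii) cannot decide this. It is compatible with
a derived series whose codimensions merely double at each step, as happens for
truncations of the positive part of the Witt algebra.

\item Is $b(L)$ exponential in $\dim L$ when the solvable length is fixed? We
have no reason to think that the exponent $1/(2^k-1)$ is optimal.

\item Can the factor $g^6$ be removed from Theorem 1? This would substantially
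lower the thresholds $n_0(k)$, and would be a step towards the Hilali
conjecture for three-stage spaces of every rank.
\end{itemize}

\section{Appendix}

\subsection{Rational category}

For a simply connected minimal Sullivan algebra $A=(\Lambda V,d)$ of finite
type, the \textit{Toomer invariant} $e(A)$ is the least $r$ such that every
cocycle in $\Lambda^{>r}V$ is a coboundary. Let $\operatorname{cat}(A)$ be the
rational Lusternik--Schnirelmann category of the corresponding space. We use
the following facts from \cite{FHT}, Sections 9 and 27--29.
\begin{itemize}
\item $e(A)\leq\operatorname{cat}(A)$.
\item (Mapping theorem of F\'elix and Halperin.) If $A\to\bar A$ is a
surjective morphism of such algebras, then
$\operatorname{cat}(\bar A)\leq\operatorname{cat}(A)$.
\item A simply connected space with total rational Betti number $N$ is
rationally equivalent to a CW complex with $N$ cells. Attaching a cell raises
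the category by at most one, so its rational category is at most $N-1$.
\end{itemize}
Together they give the following statement.

\begin{prop}
Let $A\to\bar A$ be a surjective morphism of simply connected minimal Sullivan
algebras of finite type, with $\dim H^*(A)=N<\infty$. Then $e(\bar A)\leq N-1$.
\end{prop}

\subsection{The Lefschetz property}

\begin{prop}
In characteristic zero, let $E$ have a basis of odd elements
$x_1,y_1,\ldots,x_g,y_g$. Then multiplication by $\sum_cx_cy_c$ is injective
on $\Lambda^jE$ for $j<g$.
\end{prop}
This is the classical linear algebra behind the hard Lefschetz theorem. Each
$\Lambda(x_c,y_c)$ is a representation of $\mathfrak{sl}_2$ with raising
operator $x_cy_c$. In the tensor product $\Lambda^jE$ has weight $j-g$, and in
a finite dimensional representation the raising operator is injective on
negative weights.

\end{document}
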